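\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pone}{\mathcal{P}^1}
\newcommand{\loc}{\simeq_{(\frac12)}}
\newcommand{\Zh}{\Z[\tfrac12]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The splitting of a once-suspended 6-manifold]{A Short Proof of the Splitting of a Once-Suspended 6-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutler and So determined the homotopy type, away from 2, of the suspension of a closed simply connected 6-manifold. We give a short proof of their theorem. Reversing the suspension coordinate acts by $-1$ on suspended homotopy classes and, in the metastable range, by $+1$ on the classes killed by a further suspension. This reduces the identification of the top attaching map to the first three stable stems.
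\end{abstract}

\maketitle

\section{Introduction}

Suspension destroys cup products, and a closed manifold often falls apart into small pieces once it is suspended. The generalized cohomology groups of the manifold, and its spaces of maps into topological groups, can then be computed one piece at a time. Splittings of this kind were found for 4-manifolds by So and Theriault~\cite{ST}, and for simply connected 6-manifolds by Huang~\cite{huang} and by Cutler and So~\cite{CS}. This paper gives a new proof of the main theorem of~\cite{CS}.

Manifolds are topological. The Moore space $S^{n-1}\cup_k e^n$ is denoted by $P^n(k)$, and $X\loc Y$ means that $X$ and $Y$ become homotopy equivalent when localized away from 2. Fix an element $\alpha_1\in\pi_6(S^3)$ of order 3. The homology of a closed, orientable, simply connected 6-manifold $M$ has the form
\begin{equation}\label{eq_homology}
\begin{array}{c|c|c|c|c|c|c|c}
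i&0&1&2&3&4&5&6\\ \hline
H_i(M)&\Z&0&\Z^b\oplus T&\Z^{2d}\oplus T&\Z^b&0&\Z
\end{array}
\end{equation}
with $T=\bigoplus_{j=1}^c\Z/p_j^{r_j}$, where the $p_j$ are primes and $r_j\geq1$. When the Steenrod operation $\Pone:H^2(M;\Z/3)\to H^6(M;\Z/3)$ is non-zero, put
\[
r(M)=\sup\{r\geq1\mid \Pone\text{ is non-zero on the image of }H^2(M;\Z/3^r)\to H^2(M;\Z/3)\}.
\]

\begin{thm}[{Cutler--So \cite[Theorem 1.1]{CS}}]\label{thm_main}
Suppose that the closed, orientable, simply connected 6-manifold $M$ has homology~\eqref{eq_homology}, and consider $\Pone:H^2(M;\Z/3)\to H^6(M;\Z/3)$.
\begin{enumerate}
\item[(A)] If $\Pone=0$, then
\[
\textstyle
\Sigma M\loc\bigvee_{i=1}^b(S^3\vee S^5)\vee\bigvee_{k=1}^{2d}S^4\vee\bigvee_{j=1}^c(P^4(p_j^{r_j})\vee P^5(p_j^{r_j}))\vee S^7.
\]
\item[(B)] If $\Pone\neq0$ and $r(M)=\infty$, then $b\geq1$ and
\[
\textstyle
\Sigma M\loc\bigvee_{i=1}^{b-1}(S^3\vee S^5)\vee\bigvee_{k=1}^{2d}S^4\vee\bigvee_{j=1}^c(P^4(p_j^{r_j})\vee P^5(p_j^{r_j}))\vee\Sigma\CP^3.
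\]
\item[(C)] If $\Pone\neq0$ and $r(M)<\infty$, then some index $\bar c$ has $p_{\bar c}=3$ and $r_{\bar c}=r(M)$, and
\[
\textstyle
\Sigma M\loc\bigvee_{i=1}^b(S^3\vee S^5)\vee\bigvee_{k=1}^{2d}S^4\vee\bigvee_{j\neq\bar c}P^4(p_j^{r_j})\vee\bigvee_{j=1}^cP^5(p_j^{r_j})\vee C_{\imath\circ\alpha_1}.
\]
Here $\imath:S^3\to P^4(3^{r_{\bar c}})$ includes the bottom cell and $C_{\imath\circ\alpha_1}=P^4(3^{r_{\bar c}})\cup_{\imath\circ\alpha_1}e^7$.
\end{enumerate}
\end{thm}

\begin{remark}
The statement corrects two misprints in the arXiv version of~\cite{CS}. There the last summand in (C) carries a suspension sign, although it is already 7-dimensional, and $3^{r_{\bar c}}$ appears as $3^{\bar c}$. In~\cite{CS} the choice between (B) and (C), and the index $\bar c$, are read off from an attaching map. Remark~\ref{rem_index} shows that $r(M)$ gives the same answer. The proof below applies to any simply connected CW-complex with homology~\eqref{eq_homology}.
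\end{remark}

The difficulty in the theorem is that the top cell of $\Sigma M$ is attached outside the stable range, so that Whitehead products could occur in its attaching map. Huang~\cite{huang} suspends twice and assumes that there is no 2- or 3-torsion. Cutler and So expand the attaching map by the Hilton--Milnor Theorem and compute $\pi_6(P^4(p^r))$, with generators, from the Cohen--Moore--Neisendorfer decomposition of $\Omega P^4(p^r)$. They then prove that each type of Whitehead product is detected by a cup product. Closest to our approach is that of Li and Zhu~\cite{LZ}, who exclude Whitehead products by computing the second James--Hopf invariant on $\pi_6$ of wedges of elementary complexes. Their statement for 6-manifolds is phrased through mod 2 operations and does not record the cases with $\Pone\neq0$.

Here these computations are replaced by a sign argument, and the unstable group containing the attaching map is never determined. The argument is the naturality of the metastable EHP sequence, applied to the reflection of a suspension. The principle behind it, that a degree map acts linearly on suspensions and quadratically on Whitehead products, is classical; see Barratt~\cite{barratt} and Baues~\cite{baues}. What is new is its use to prove Theorem~\ref{thm_main}. We also identify the attaching map \emph{before} splitting the skeleton. The splitting can then be chosen to fit it, so neither the Wall--Jupp connected sum decomposition nor the self-equivalences constructed in~\cite{CS} are needed. The idea of singling out a generator of largest order is taken from~\cite[Lemma 4.7]{CS}, and invariants similar to $r(M)$, defined by higher Bocksteins, appear in~\cite{HL,LZ}.

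Section 2 contains the sign argument. In Section 3 it is combined with a stable calculation to show that the relevant suspended maps factor through $\alpha_1$. Theorem~\ref{thm_main} is deduced in Section 4.

\section{A sign test for a null homotopy}

Spaces are pointed CW-complexes, and maps are identified with their pointed homotopy classes. A simply connected space is called \emph{local} if its homotopy groups, or equivalently its reduced homology groups, are $\Zh$-modules. Suspensions of local spaces are local. We use two standard theorems.
\begin{itemize}
\item \emph{James' Theorem} \cite[Theorem 4J.1]{hatcher}. For connected $W$, the suspension map $W\to\Omega\Sigma W$ extends to a weak equivalence $JW\to\Omega\Sigma W$, where $JW$ is the free monoid on the pointed space $W$. The words of length at most 2 form a subcomplex $J_2W$, and $J_2W/W=W\wedge W$ naturally in $W$.
\item \emph{Homotopy excision} \cite[Proposition 4.28]{hatcher}. If a CW-pair $(X,A)$ is $r$-connected and $A$ is $s$-connected, with $r,s\geq0$, then $\pi_i(X,A)\to\pi_i(X/A)$ is an isomorphism for $i\leq r+s$.
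\end{itemize}

\begin{lemma}\label{lemma_sign}
Let $W$ be $(n-1)$-connected with $n\geq2$, and let $\rho:W\to W$ be a map such that $\rho\wedge\rho$ is homotopic to the identity of $W\wedge W$. Let $g\in\pi_m(W)$ with $m\leq3n-3$.
\begin{enumerate}
\item If $\Sigma g=0$, then $\rho\circ g=g$.
\item If $W$ is local, $g$ is stably trivial and $\rho\circ g=-g$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the basepoint is the only cell of $W$ below dimension $n$. By James' Theorem $g$ is null homotopic in $JW$. The cells of $JW$ outside $J_2W$ have dimension at least $3n>m+1$, so $g$ is already null homotopic in $J_2W$. Hence $g=\partial\gamma$ for some $\gamma$ in the middle group of
\[
\pi_m(W)\xleftarrow{\ \partial\ }\pi_{m+1}(J_2W,W)\xrightarrow{\ q_*\ }\pi_{m+1}(W\wedge W),
\]
where $q$ is the quotient map. The pair $(J_2W,W)$ is $(2n-1)$-connected and $m+1\leq(2n-1)+(n-1)$, so $q_*$ is an isomorphism by homotopy excision. The maps $\rho$, $J_2\rho$ and $\rho\wedge\rho$ act on the three groups, compatibly with $\partial$ and $q_*$. The last of them acts as the identity. Therefore $J_2\rho$ fixes $\gamma$, and $\rho$ fixes $g$.

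(2) Suppose that $g\neq0$, and let $k\geq0$ be the largest integer with $\Sigma^kg\neq0$. The space $\Sigma^kW$ is $(n+k-1)$-connected and $m+k\leq3(n+k)-3$. After a permutation of smash factors $\Sigma^k\rho\wedge\Sigma^k\rho$ is $\Sigma^{2k}(\rho\wedge\rho)$, so it is homotopic to the identity. Part (1) now gives
\[
\Sigma^kg=\Sigma^k\rho\circ\Sigma^kg=\Sigma^k(\rho\circ g)=-\Sigma^kg.
\]
As $\Sigma^kW$ is local, this forces $\Sigma^kg=0$, a contradiction.
\end{proof}

The lemma will be applied to the \emph{reflection} $\rho=\tau\wedge1$ of a suspension $\Sigma K=S^1\wedge K$, where $\tau:S^1\to S^1$ has degree $-1$. After a permutation of smash factors $\rho\wedge\rho$ is $(\tau\wedge\tau)\wedge1_{K\wedge K}$. This is homotopic to the identity because $\tau\wedge\tau:S^2\to S^2$ has degree $1$. On the other hand, every $h:S^i\to K$ satisfies
\begin{equation}\label{eq_reflection}
\rho\circ\Sigma h=\tau\wedge h=\Sigma h\circ(\tau\wedge1_{S^i})=-\Sigma h.
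\end{equation}

\section{Suspended maps in $\pi_6(\Sigma K)$}

The first three stable stems are $\pi_1^s\cong\pi_2^s\cong\Z/2$ and $\pi_3^s\cong\Z/24$. The operation $\Pone$ is non-zero on $H^3(S^3\cup_{\alpha_1}e^7;\Z/3)$, and the stable class of $\alpha_1$ generates the 3-torsion of $\pi_3^s$. For these facts see~\cite{toda} and~\cite[Example 4L.6]{hatcher}. Inversion in the group $S^3$ induces $-1$ on all homotopy groups. In particular it has degree $-1$, and so for any space $W$ and any $y\in\pi_3(W)$ we have
\begin{equation}\label{eq_alpha}
(-y)\circ\alpha_1=y\circ(-\alpha_1)=-(y\circ\alpha_1).
\end{equation}

\begin{lemma}\label{lemma_stable}
Let $W$ be a 2-connected local space.
\begin{enumerate}
\item The Hurewicz map $\pi_i(W)\to H_i(W)$ is bijective for $i=3,4$ and surjective for $i=5$.
\item If $H_6(W)=0$, then sending $x$ to the stable class of $x\circ\alpha_1$ defines an epimorphism $\pi_3(W)/3\pi_3(W)\to\pi_6^s(W)$.
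\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the 3-skeleton of $W$ is a wedge of 3-spheres. In the Atiyah--Hirzebruch spectral sequence
\[
E^2_{p,q}=\widetilde H_p(W;\pi_q^s)\Longrightarrow\pi^s_{p+q}(W)
\]
the columns $p\leq2$ vanish by connectivity, and the rows $q=1,2$ vanish because $W$ is local. So the only term with $q>0$ and $p+q\leq6$ which can be non-zero is $E^2_{3,3}$.

It follows that $\pi_i^s(W)\to\widetilde H_i(W)$ is bijective for $i\leq5$. By the Freudenthal Suspension Theorem $\pi_i(W)\to\pi_i^s(W)$ is bijective for $i\leq4$ and surjective for $i=5$. This proves (1).

If $H_6(W)=0$, then $\pi_6^s(W)=E^\infty_{3,3}$, which is the image of $\pi_6^s$ of the 3-skeleton. Thus the composition pairing $\pi_3(W)\otimes\pi_3^s\to\pi_6^s(W)$ is onto. Since $\pi_3(W)$ is a $\Zh$-module, $x\mapsto x\otimes\alpha_1$ identifies $\pi_3(W)/3\pi_3(W)$ with $\pi_3(W)\otimes\pi_3^s$. This proves (2).
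\end{proof}

For suspended maps, the sign test turns this stable factorization into an unstable one.

\begin{lemma}\label{lemma_factor}
Let $K$ be a simply connected local space with $H_5(K)=0$, and let $f\in\pi_5(K)$. There is a class $\xi\in\pi_3(\Sigma K)/3\pi_3(\Sigma K)$ such that $\Sigma f=x\circ\alpha_1$ for every representative $x$ of $\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_stable}(2) there is a class $\xi$ such that $g=\Sigma f-x\circ\alpha_1$ is stably trivial for every representative $x$. Let $\rho$ be the reflection of $\Sigma K$. By the Freudenthal Suspension Theorem $x$ is a suspension, so~\eqref{eq_reflection} gives $\rho\circ x=-x$ as well as $\rho\circ\Sigma f=-\Sigma f$. Using~\eqref{eq_alpha} we obtain
\[
\rho\circ g=-\Sigma f-(-x)\circ\alpha_1=-g.
\]
Hence $g=0$ by Lemma~\ref{lemma_sign}(2) with $n=3$ and $m=6$.
\end{proof}

\section{The wedge decomposition of $\Sigma M$}

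Let $M$ be as in Theorem~\ref{thm_main}. It is homotopy equivalent to a CW-complex with one $i$-cell for each summand $\Z$ of $H_i(M)$, and an $i$-cell and an $(i+1)$-cell for each finite cyclic summand \cite[Corollary A.12 and Proposition 4C.1]{hatcher}. Thus $M\simeq K\cup_fe^6$, where $K$ is simply connected, has dimension at most 4, and has the same homology as $M$ below degree 6. The suspension $\Sigma M$ is the mapping cone of $\Sigma f:S^6\to\Sigma K$.

From now on every space, including spheres and Moore spaces, is localized away from 2. For simply connected spaces this commutes with wedges, suspensions and mapping cones, and it does not change cohomology with $\Z/3^r$ coefficients. The spaces $P^4(2^r)$ and $P^5(2^r)$ become contractible, so we discard the indices $j$ with $p_j=2$.

A finitely generated $\Zh$-module is a direct sum of copies of $\Zh$ and cyclic groups of odd prime power order. By a \emph{basis} we mean a choice of one generator for each summand in such a decomposition. The orders of the members of a basis depend only on the module.

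\begin{lemma}\label{lemma_basis}
Let $H$ be a finitely generated $\Zh$-module. Every non-zero class in $H/3H$ is represented by a member $x$ of some basis of $H$, and the order of $x$ is infinite or a power of 3.
\end{lemma}

\begin{proof}
Start with any basis. Its members of finite order prime to 3 lie in $3H$. After changing the signs of some members, the class is therefore represented by a sum $x=z_1+\dots+z_k$ of distinct members, each of infinite order or of order a power of 3. Number them so that $z_1$ has the largest order. Then every scalar that kills $z_1$ also kills $w=z_2+\dots+z_k$. Hence $z_1\mapsto z_1+w$ and $z_1\mapsto z_1-w$, with the other members fixed, define mutually inverse automorphisms of $H$. The first carries the given basis to one containing $x$.
\end{proof}

\begin{lemma}\label{lemma_skeleton}
For every basis of $\pi_3(\Sigma K)$ there is a homotopy equivalence
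\[
\textstyle
V=\bigvee_{i=1}^b(S^3\vee S^5)\vee\bigvee_{k=1}^{2d}S^4\vee\bigvee_{j=1}^c(P^4(p_j^{r_j})\vee P^5(p_j^{r_j}))\longrightarrow\Sigma K
\]
whose restrictions to the bottom cells of the summands $S^3$ and $P^4(p_j^{r_j})$ are the members of that basis.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_stable}(1) the Hurewicz map gives
\[
\pi_3(\Sigma K)\cong H_3(\Sigma K)\cong\Zh^b\oplus T,\qquad
\pi_4(\Sigma K)\cong H_4(\Sigma K)\cong\Zh^{2d}\oplus T,
\]
and maps $\pi_5(\Sigma K)$ onto $H_5(\Sigma K)\cong\Zh^b$. Take the given basis of $\pi_3(\Sigma K)$, any basis of $\pi_4(\Sigma K)$, and $b$ elements of $\pi_5(\Sigma K)$ which map to a basis of $H_5(\Sigma K)$. Whenever one of these maps $S^i\to\Sigma K$ has finite order $p_j^{r_j}$, extend it over $P^{i+1}(p_j^{r_j})$. The resulting map $V\to\Sigma K$ is a homology isomorphism of simply connected spaces, and so is a homotopy equivalence.
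\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\xi$ be a class provided by Lemma~\ref{lemma_factor} for the attaching map $f$. If $\xi=0$, then $\Sigma f=0$, and $\Sigma M\simeq V\vee S^7$ by Lemma~\ref{lemma_skeleton}. This is the decomposition in (A), and it implies that $\Pone=0$.

Suppose that $\xi\neq0$. Choose a representative $x$ and a basis containing it as in Lemma~\ref{lemma_basis}, and apply Lemma~\ref{lemma_skeleton} to this basis. Then $x$ is the inclusion $\imath$ of the bottom cell of a summand $A$ of $V$, where either $A=S^3$, or $A=P^4(3^{r_{\bar c}})$ for an index $\bar c$ with $p_{\bar c}=3$. Write $V=V'\vee A$. Since $\Sigma f=x\circ\alpha_1$, we have
\begin{equation}\label{eq_split}
\Sigma M\simeq V'\vee C,\qquad\text{where}\quad C=A\cup_{\imath\circ\alpha_1}e^7.
\end{equation}

The map $S^3\cup_{\alpha_1}e^7\to C$ extending $\imath$ induces isomorphisms on mod 3 cohomology in degrees 3 and 7. So $\Pone$ is non-zero on $H^3(C;\Z/3)\cong\Z/3$, while it vanishes on $H^3(V';\Z/3)$ for dimensional reasons. Because $\Pone$ and coefficient reduction commute with suspension, $\Pone\neq0$ for $M$, and $r(M)$ is the supremum of those $r$ for which the reduction
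\[
H^3(C;\Z/3^r)=\operatorname{Hom}(H_3(A),\Z/3^r)\longrightarrow\operatorname{Hom}(H_3(A),\Z/3)=H^3(C;\Z/3)
\]
is non-zero. Thus $r(M)=\infty$ if $A=S^3$, and $r(M)=r_{\bar c}$ if $A=P^4(3^{r_{\bar c}})$. The three outcomes $\xi=0$, $A=S^3$ and $A=P^4(3^{r_{\bar c}})$ therefore occur exactly under the hypotheses of (A), (B) and (C), respectively. This proves (A), and~\eqref{eq_split} proves (C).

Finally, $\CP^3$ has $b=1$ and $c=d=0$, and $\Pone u=u^3\neq0$ for a generator $u$ of $H^2(\CP^3;\Z/3)$. For this manifold~\eqref{eq_split} reads $\Sigma\CP^3\simeq S^5\vee(S^3\cup_{\alpha_1}e^7)$. For any $M$ with $A=S^3$ we have $b\geq1$, so $V'$ has a summand $S^5$. Combining this summand with $C$ in~\eqref{eq_split} proves (B).
\end{proof}

\begin{remark}\label{rem_index}
In~\cite{CS} the attaching map is written, for a fixed splitting of the skeleton, as a sum of maps $\pm\alpha_1$ into the bottom cells of certain summands $S^3$ and $P^4(3^{r_j})$. Case (B) is declared when a sphere is among these summands, and otherwise $\bar c$ indexes one with the largest exponent. For such a sum, $\Pone$ is non-zero on the class dual to a bottom cell exactly when that cell occurs. As above, this class lifts to $\Z/3^r$ coefficients for all $r$ in the case of $S^3$, and exactly for $r\leq r_j$ in the case of $P^4(3^{r_j})$. So the rule of~\cite{CS} selects the same case and the same exponent $r_{\bar c}$ as $r(M)$ does.
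\end{remark}

\begin{thebibliography}{9}

\bibitem{barratt}
M. G. Barratt, \emph{Spaces of finite characteristic}, Quart. J. Math. Oxford (2) \textbf{11} (1960), 124--136.

\bibitem{baues}
H.-J. Baues, \emph{Quadratic functors and metastable homotopy}, J. Pure Appl. Algebra \textbf{91} (1994), 49--107.

\bibitem{CS}
T. Cutler and T. So, \emph{The homotopy type of a once-suspended 6-manifold and its applications}, Topology Appl. \textbf{318} (2022); arXiv:2109.12415. Numbering follows the arXiv version.

\bibitem{hatcher}
A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{huang}
R. Huang, \emph{Suspension homotopy of 6-manifolds}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:2104.04994.

\bibitem{HL}
R. Huang and P. Li, \emph{Suspension splitting and cohomotopy sets of simply connected 7-manifolds}, arXiv:2208.13145.

\bibitem{LZ}
P. Li and Z. Zhu, \emph{Suspension homotopy of $(n-1)$-connected $(2n+2)$-dimensional Poincar\'e duality complexes}, arXiv:2306.12869.

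\bibitem{ST}
T. So and S. Theriault, \emph{The suspension of a 4-manifold and its applications}, arXiv:1909.11129.

\bibitem{toda}
H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Annals of Mathematics Studies 49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
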